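\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\begin{document}

\title{\bf On the Number of Facets of a Gr\"obner Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sturmfels and Thomas asked how many facets a Gr\"obner cone of an integer program of corank $r$ can have, and conjectured a bound in terms of $r$ alone. We determine the rate of growth. For fixed corank and number of variables, the number of facets is at most {\bf polylogarithmic} in the largest subdeterminant, and the best exponent of the logarithm is {\bf exponential} in the corank: it equals $2^{r+O(\log r)}$.
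\end{abstract}

\section{Introduction}

Let $A\in\Z^{d\times n}$ have rank $d$ and satisfy $\ker A\cap\R^n_{\ge0}=\{0\}$. Consider the integer programs
$$\hbox{minimize } c\cdot x\quad\hbox{subject to } Ax=b,\ x\in\N^n .$$
A {\it Gr\"obner cone} of $A$ is the closure of a class of generic cost vectors that have the same optimal solution for every $b$. Equivalently, these cost vectors give the same reduced Gr\"obner basis of the toric ideal $I_A$. We study the following question of Sturmfels and Thomas \cite{ST}.

\vskip 0.3cm\noindent
{\bf Question:} {\sl How many facets can a Gr\"obner cone have when the corank $r=n-d$ is fixed?}

\vskip 0.3cm\noindent
Write $f(r,n,\Delta)$ for the largest number of facets over all $A$ of corank $r\geq 1$ with $n$ columns whose $d\times d$ minors are at most $\Delta$ in absolute value. Logarithms are to base $2$ unless a base is shown.

\begin{theorem}\label{main}
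{\rm (a)} For each $r\ge27$ there is an $n\le 2^r$ such that for all large $\Delta$,
$$f(r,n,\Delta)\ \ge\ (\log\Delta)^{2^{r-27}}.$$
{\rm (b)} For each $r$ there is a constant $C_r$ such that for all $n$ and $\Delta$,
$$f(r,n,\Delta)\ \le\ C_r\, n^{2^r}(\log 2\Delta)^{(r+2)^2\,2^r}.$$
\end{theorem}

Thus the growth exponent
$$\kappa(r)=\sup_n\ \limsup_{\Delta\to\infty}\ \frac{\log f(r,n,\Delta)}{\log\log\Delta}$$
satisfies $\log\kappa(r)=r+O(\log r)$. In fixed corank a reduced Gr\"obner basis can be exponentially large in the bit size of $A$, but by (b) only polynomially many of its elements define facets. We do not determine $\kappa(r)$ exactly; the two bounds on it differ by a factor $O(r^2)$.

Conjecture 6.1 of \cite{ST} predicts a bound depending only on $r$, and (a) measures how far it fails. B\'ar\'any and Scarf \cite{BS} proved a bound of four facets in corank three under a genericity assumption, and Ho\c{s}ten and Maclagan \cite{HM} found corank three cones with five and six facets. Ho\c{s}ten \cite{Ho} gave unimodular matrices with exponentially many facets in $r$. He also related the conjecture to Batyrev's conjecture \cite{Bat} on primitive collections of smooth toric varieties, which Choi and Park \cite{CP} later proved.

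Theorem \ref{main} should be compared with what is known for a single right-hand side. The integer hull of a polyhedron in $\R^r$, given by a fixed number of inequalities with $\phi$-bit coefficients, has $O(\phi^{r-1})$ vertices \cite{HL,CHKM}, and this is sharp \cite{BHL}. Allowing all right-hand sides raises the exponent from linear to exponential.

We prove (a) in Section 2. The proof uses the idea of Nguyen and Pak \cite{NP} of storing a finite set in the residues of the convergents of a continued fraction, and Toom's method \cite{To} of multiplying by interpolation. We prove (b) in Section 3. Some polylogarithmic bound can be extracted from the parametric integer programming theorems of Kannan \cite{Ka} and of Eisenbrand and Shmonin \cite{ES}, but the exponent obtained that way involves a product of $r$ flatness constants and has order $r^{\Theta(r)}$. We combine their use of flatness with the reflection argument of Hayes and Larman \cite{HL}, and add a parity argument that keeps only $2^r$ branches at each level.

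Both proofs use the following standard description of a Gr\"obner cone. Let the columns of $B\in\Z^{n\times r}$ be a basis of $\ker A\cap\Z^n$. The feasible solutions with the same right-hand side as $u\in\N^n$ are the vectors $u-Bw$ with $w\in\Z^r$ and $Bw\le u$. For generic $c$ put $\gamma=-cB$. Then $u$ is optimal if and only if no such $w$ has $\gamma\cdot w<0$.

\begin{definition}
Let $T_c$ be the set of $z\in\Z^r$ for which the positive part $(Bz)^+$ is optimal, that is, for which no $w\in\Z^r$ satisfies $Bw\le (Bz)^+$ and $\gamma\cdot w<0$.
\end{definition}

\begin{lemma}\label{dual}
The cone $pos(T_c)$ is pointed and is generated by the vectors $z\in T_c$ with $Bz=\beta-\alpha$, where $x^\alpha-x^\beta$ is an element of the reduced Gr\"obner basis with leading term $x^\alpha$. Its extreme rays are in bijection with the facets of the Gr\"obner cone of $c$.
\end{lemma}

\noindent{\sl Proof:} For such a binomial, $(Bz)^+=\beta$ is optimal, so $z\in T_c$. The Gr\"obner cone is full-dimensional and is defined by the inequalities $-c'Bz\ge0$ for these $z$ \cite{St}. The same inequality holds on the cone for every $z\in T_c$, because $(Bz)^+$ costs no more than $(Bz)^+-Bz$. The lemma follows by duality. $\Box$

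\section{Lower bound}

We first show that the set of parameters at which an integer program is infeasible can be placed on a face of $pos(T_c)$. The corank needed does not depend on the number of inequalities.

\begin{proposition}\label{realize}
Let $N,M_1,\dots,M_s$ be positive integers, and let $E\in\Z^{\ell\times s}$, $F\in\Z^{\ell\times3}$, $f\in\Z^\ell$. Suppose all these data are at most $\Lambda$ in absolute value. Let $S$ be the set of $z\in\N^3$ with $z_1+z_2+z_3\le N$ for which
$$Ew\le Fz+f,\qquad 0\le w_j\le M_j\quad(1\le j\le s)$$
has no solution $w\in\Z^s$. Then there is a matrix $A=(B'\ \,I)$ of corank $s+18$, with $\ell+2s+49$ columns and entries $O(\Lambda^2)$, which has a Gr\"obner cone with at least as many facets as $conv(S)$ has vertices.
\end{proposition}

\noindent{\sl Proof:} Use the following coordinates on $\Z^{s+18}$:
$$g_0,\qquad g_{ij}\ (1\le i,j\le4,\ i\ne j),\qquad g,\qquad w_1,\dots,w_s,\qquad h,\qquad z_1,z_2,z_3 .$$
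Put $x_i=z_i$ for $i\le3$, $x_4=Nh-z_1-z_2-z_3$, and $R=\Lambda^2+\Lambda$. The rows of $B$ are the following linear forms:
$$\begin{array}{ll}
(1)& x_i,\quad -x_i,\quad -h,\\
(2)& -g_{ij},\quad g_{ij}+x_i,\quad g_{ij}-x_j,\\
(3)& -g_0,\quad 2g_0+h,\\
(4)& -g,\quad g+h,\\
(5)& -w_j,\quad w_j-M_jg,\\
(6)& (Ew)_k+Rg+(Fz)_k+(f_k+R)h\qquad(1\le k\le\ell).
\end{array}$$
The negative of every coordinate is a row. If $B'$ consists of the remaining rows, then the columns of $B$ are a basis of the integer kernel of $A=(B'\ \,I)$. Rows (1)--(5) show that $Bv\le0$ forces $v=0$, so $\ker A$ has no nonzero nonnegative vector.

Call $v$ {\it negative} if the first nonzero entry of $(-g_0,(-g_{ij}),-g,w,h,z)$ is negative. Choose $c$ so that the sign of $\gamma$ agrees with this lexicographic sign on the Graver basis, which is finite. A feasible solution can be improved in either order exactly when a Graver basis element improves it. Hence $v\in T_c$ if and only if no negative integer vector $v'$ satisfies $Bv'\le(Bv)^+$.

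Taking $v'=v$ shows that no element of $T_c$ is negative. So the subspace $V$ on which all coordinates other than $h,z$ vanish meets $pos(T_c)$ in a face, and this face is generated by $T_c\cap V$. By Lemma \ref{dual} it is enough to prove that
$$T_c\cap V=\{0\}\cup\{(h,z): h=1,\ z\in S\}.$$

Let $v=(h,z)$ be a nonzero integer vector of $V$. If $x_i>0>x_j$ for some $i,j$, then taking for $v'$ the unit vector of $g_{ij}$ shows that $v\notin T_c$. If all $x_i\le0$, then $Nh=\sum x_i<0$ and $v$ is negative. If $h\ge2$, the unit vector of $g_0$ shows that $v\notin T_c$.

There remains the case where $h=1$ and all $x_i\ge0$. Suppose that $Bv'\le(Bv)^+$. By (1) we have $0\le x'\le x$, so either $(h',z')=0$ or $(h',z')=(1,z)$. In both cases (2) and (3) give $g'_{ij}=g'_0=0$. If $g'=0$, then $w'=0$ by (5), so $v'$ is $0$ or $v$ and is not negative. Otherwise (4) gives $g'=1$ and $(h',z')=0$. Every vector $v'$ of this last form is negative. Since $(Fz)_k+f_k+R\ge0$, it satisfies $Bv'\le(Bv)^+$ exactly when $0\le w'_j\le M_j$ and $Ew'\le Fz+f$. So $v\in T_c$ if and only if $z\in S$. $\Box$

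\begin{example}\rm
Take $s=0$ and $\ell=1$. Then $S$ is the set of lattice points of a simplex that lie in a half-space. Its convex hull can have any knapsack polygon as a face, and these have arbitrarily many vertices \cite{Ru}.
\end{example}

To get an exponential exponent, we make $S$ project onto a long arc of a parabola. The next lemma describes the arc by a few short lists.

\begin{lemma}\label{sumset}
Fix $D\ge2$ and put $m=2D-1$. For $W\ge2$ put $X=W^D-1$. There are positive integers $K,\Gamma\le W^{O(1)}$ and nonempty sets $R_0,\dots,R_{m-1}\subseteq\{1,\dots,2\Gamma-1\}$, each with $O(W)$ elements, such that for integers $0\le x\le X$ and $0\le y\le X^2$,
$$x+Ky+m\Gamma\in R_0+\cdots+R_{m-1}\quad\Longleftrightarrow\quad y=x^2 .$$
The implied constants depend only on $D$.
\end{lemma}

\noindent{\sl Proof:} Lagrange interpolation at the consecutive integers $0,\dots,m-1$ gives integers $\lambda_t$ with $|\lambda_t|\le W^{O(1)}$ such that $p(W)=\sum_t\lambda_tp(t)$ whenever $\deg p<m$. Write the $D$-th order differences of a sequence $a_0,\dots,a_{m-1}$ as $\sum_t\nu_{jt}a_t$, for $1\le j\le D-1$. They all vanish exactly when $a_t=p(t)$ for a polynomial $p$ of degree less than $D$. Put
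$$U=Wm^D,\qquad K=1+X^2+\sum_t\Big(|\lambda_t|U^2+\sum_j|\nu_{jt}|U\Big),$$
$$\theta_t(a)=\lambda_ta+K\lambda_ta^2+\sum_{j=1}^{D-1}K^{j+1}\nu_{jt}\,a\qquad(a=0,1,\dots,U).$$
Let $\Gamma=1+\max_{t,a}|\theta_t(a)|$ and $R_t=\{\Gamma+\theta_t(a):0\le a\le U\}$.

If $\sum e_iK^i=0$ for integers with $|e_i|<K$, then all $e_i$ are zero. Hence $x+Ky=\sum_t\theta_t(a_t)$ is equivalent to
$$x=\sum_t\lambda_ta_t,\qquad y=\sum_t\lambda_ta_t^2,\qquad \sum_t\nu_{jt}a_t=0\quad(1\le j\le D-1).$$
If these equations hold, then $a_t=p(t)$ with $\deg p^2<m$, so $x=p(W)$ and $y=p(W)^2$. Conversely, given $x$, let the coefficients of $p$ be the base $W$ digits of $x$. Then $a_t=p(t)$ lies in $[0,U]$, and the equations hold with $y=x^2$. $\Box$

\vskip 0.3cm
Following \cite{NP}, we store each list in one rational number. Let $\|\xi\|$ denote the distance from a real number $\xi$ to the nearest integer.

\begin{lemma}\label{table}
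Let $M$ be a prime and let $\rho_1,\dots,\rho_J$ be integers not divisible by $M$. There are integers $1=q_0<q_1<\cdots<q_J\le(M+2)^J$ with $q_i\equiv\rho_i\pmod M$ for $i\ge1$, and a rational $\alpha\in(0,\frac12]$ with denominator $q_J$, such that for every integer $q\ge1$,
$$q\notin\{q_0,\dots,q_J\}\quad\Longleftrightarrow\quad \|q'\alpha\|\le\|q\alpha\|\ \hbox{ for some integer } 1\le q'<q .$$
\end{lemma}

\noindent{\sl Proof:} Put $q_{-1}=0$. Since $q_{i-1}$ is invertible modulo $M$, we can choose $a_i\in\{2,\dots,M+1\}$ successively so that $q_i=a_iq_{i-1}+q_{i-2}\equiv\rho_i$. The $q_i$ are the denominators of the convergents of $\alpha=[0;a_1,\dots,a_J]$. By the best approximation property of convergents, $\|q_0\alpha\|>\cdots>\|q_J\alpha\|=0$, and $\|q\alpha\|\ge\|q_i\alpha\|$ for $1\le q<q_{i+1}$. So no $q'$ exists when $q$ is one of the $q_i$. For any other $q$, take for $q'$ the largest $q_i$ below $q$. $\Box$

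\vskip 0.3cm
\noindent{\sl Proof of Theorem \ref{main}(a):} Let $D=2^{r-26}$ and let $W$ be large. Implied constants depend only on $r$. Take the data of Lemma \ref{sumset} and a prime $M$ with
$$X+KX^2+2m\Gamma<M\le W^{O(1)}.$$
Apply Lemma \ref{table} to the elements of $R_t$, obtaining a number $\alpha_t$ and a set $Q_t=\{q_1,\dots,q_J\}$. Choose an integer $\beta\equiv1\pmod M$ larger than all elements of all $Q_t$, with $\log\beta=O(W\log W)$.

For $z=(x,y,z_3)\in\N^3$ put
$$\omega=x+Ky+m\Gamma+Mz_3 .$$
Call $z$ {\it good} if $x\le X$, $y\le X^2$, $\omega<\beta^m$, and for each $t$ the coefficient of $\beta^t$ in the base $\beta$ expansion of $\omega$ lies in $Q_t$.

If $z$ is good, then $x+Ky+m\Gamma$ is congruent modulo $M$ to an element of $R_0+\cdots+R_{m-1}$. Both numbers lie in $(0,M)$, so they are equal, and $y=x^2$. Conversely, let $0\le x\le X$. Write $x+Kx^2+m\Gamma$ as a sum of elements of the $R_t$, and use the corresponding elements of the $Q_t$ as the digits of $\omega$. This gives a good point $(x,x^2,z_3)$. So the good points project onto $\{(x,x^2):0\le x<W^D\}$, and their convex hull has at least $W^D$ vertices. They all lie in the simplex $z\ge0$, $x+y+z_3\le N$, where $N=X+X^2+\beta^m$.

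For nonnegative integers $e,q$, the inequalities
$$q\le\beta-1,\qquad 0\le\omega-(e\beta+q)\beta^t\le\beta^t-1 \eqno(*_t)$$
force $q$ to be the digit of $\omega$ at $\beta^t$, and they have a solution. By Lemma \ref{table}, $z$ fails to be good exactly when at least one of the following systems has a solution in nonnegative integers $e,q,q',p,p'$:
\begin{enumerate}
\item the three systems $x\ge X+1$, \ $y\ge X^2+1$, \ $\omega\ge\beta^m$;
\item for each $t$, the system $(*_t)$ together with $q\le1$;
\item for each $t$ and each sign, the system $(*_t)$ together with
$$1\le q'\le q-1,\qquad |q'\alpha_t-p'|\le\pm(q\alpha_t-p)\le\tfrac12 .$$
\end{enumerate}
These are $3+3m=6D$ systems, each with at most $8$ linear inequalities. After clearing denominators their coefficients have $O(W\log W)$ bits. For $z$ in the simplex we may restrict the five unknowns to a range $[0,H]$ with $\log H=O(W\log W)$.

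By repeating systems and inequalities, we may assume that there are exactly $8D=2^b$ systems of $8$ inequalities, where $b=r-23$. Index the systems by $\tau\in\{0,1\}^b$. Introduce unknowns $\sigma\in\{0,1\}^b$, and replace each inequality $L\le0$ of the system $\tau$ by
$$L\ \le\ H'\Big(\sum_{\tau_i=0}\sigma_i+\sum_{\tau_i=1}(1-\sigma_i)\Big).$$
Here $H'$ is a positive integer with $O(W\log W)$ bits that bounds every $L$ on the given ranges. When $\sigma=\tau$, the system $\tau$ is unchanged and all the others hold automatically. So the good points are exactly the lattice points of the simplex at which one system, with $\ell=2^{r-20}$ inequalities and $s=b+5=r-18$ bounded integer unknowns, is infeasible.

Proposition \ref{realize} gives a matrix of corank $r$ with $n=2^{r-20}+2r+13\le2^r$ columns and a Gr\"obner cone with at least $W^D$ facets. Its maximal minors have $O(W\log W)$ bits. Given a large $\Delta$, take $W=\lceil(\log\Delta)^{1/2}\rceil$. Then the minors are at most $\Delta$ in absolute value, and $W^D\ge(\log\Delta)^{2^{r-27}}$. $\Box$

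\section{Upper bound}

If $z,z'\in T_c$ span different extreme rays of $pos(T_c)$, then $2z-z'\notin T_c$. So the facets of a Gr\"obner cone give infeasible integer programs whose reflections in one another are feasible. The next theorem bounds the size of such a family.

\begin{theorem}\label{core}
Let $C\in\Z^{m\times r}$ be such that $Cx\le0$ only for $x=0$, and let ${\cal U}\subset\Z^m$. Assume that the entries of $C$ and of the vectors in ${\cal U}$ are at most $2^\phi$ in absolute value, where $\phi\ge1$. Suppose that $Cw\le u$ has no integer solution for $u\in{\cal U}$, and that $Cw\le2u-u'$ has an integer solution for all distinct $u,u'\in{\cal U}$. Then
$$|{\cal U}|=O_{m,r}\big(\phi^{\,(r+1)m+r(r+1)2^{r-1}}\big).$$
\end{theorem}

Until the end of its proof, constants depend only on $m$ and $r$, and {\it moderate} means at most $2^{O(\phi)}$ in absolute value. Absolute values and inequalities of vectors are taken coordinatewise. We add $\frac12$ to every coordinate of every $u\in{\cal U}$. This does not change the integer solutions of the systems in the theorem.

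For $Z\subseteq{\cal U}$, a vector of weights $\mu\in\R^Z$ and a function $k$ on $Z$, write $k(\mu)=\sum_{u\in Z}\mu_uk(u)$.

\begin{definition}
For $Z\subseteq{\cal U}$ and a positive integer $L$, let ${\cal T}(Z,L)$ be the set of pairs $p=(\mu,w)\in\frac1L\Z^Z\times\Z^r$ such that $\sum\mu_u=1$, $\sum|\mu_u|\le3$, and every coordinate of the {\bf slack}
$$\sigma(p)=\sum_{u\in Z}\mu_uu-Cw$$
is at least $\frac12$. Put $E(p)=\{x\in\R^r:|Cx|\le\sigma(p)\}$.
\end{definition}

The set ${\cal T}(Z,L)$ is finite, and by hypothesis it is nonempty if $|Z|\ge2$. For $Z'\subseteq Z$, extending $\mu$ by zero gives ${\cal T}(Z',L)\subseteq{\cal T}(Z,L)$. Each $E(p)$ is a symmetric convex body containing the cube of radius $2^{-\phi}/(2r)$.

The following lemma is the source of the factor $2^r$ in the exponent. Put $N=m\,2^{m^r}$.

\begin{lemma}\label{parity}
There is a set ${\cal D}\subseteq{\cal T}(Z,NL)$ with $|{\cal D}|\le2^r$ such that every $p'\in{\cal T}(Z,L)$ satisfies $\sigma(p')\le N\sigma(p)$ for some $p\in{\cal D}$.
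\end{lemma}

\noindent{\sl Proof:} Group the pairs $(\mu,w)\in{\cal T}(Z,L)$ by the residue of $w$ modulo $m$. In each group choose $m$ pairs, the $i$-th of which maximizes the $i$-th coordinate of the slack, and take their average. Its second component is integral, and $m$ times its slack dominates every slack in the group.

We now have at most $m^r$ pairs. As long as more than $2^r$ remain, two of them have second components congruent modulo $2$, and we replace these two by their midpoint. Its slack is at least half of the slack of either one. There are fewer than $m^r$ such steps, which gives both the factor $N$ and the denominator $NL$. $\Box$

\vskip 0.3cm
By a {\it circuit} of an integer matrix $G$ we mean a nonzero primitive integer row vector $\lambda$ of minimal support with $\lambda G=0$.

\begin{lemma}\label{transport}
Suppose that $|\lambda(h'-h)|\le\frac12|\lambda h|$ for every circuit $\lambda$ of $G$. Then for every real vector $w$ there is a real vector $x$ with
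$$|(h'-Gx)-(h-Gw)|\le\tfrac12|h-Gw| .$$
\end{lemma}

\noindent{\sl Proof:} Put $s=|h-Gw|$. If there is no such $x$, the box $\{v:|v|\le s/2\}$ misses the affine space $h'-h+im(G)$. By separation, some $\lambda$ with $\lambda G=0$ satisfies $\lambda(h'-h)>\frac12\sum|\lambda_i|s_i$. Since $\lambda$ is a nonnegative combination of circuits that agree with it in sign, we may assume that $\lambda$ is a circuit. But then
$$\lambda(h'-h)\le\tfrac12|\lambda h|=\tfrac12|\lambda(h-Gw)|\le\tfrac12\sum|\lambda_i|s_i ,$$
a contradiction. $\Box$

\vskip 0.3cm
\noindent{\sl Proof of Theorem \ref{core}:} We may assume that ${\cal U}$ is nonempty. A {\it chart of rank $j$} on $Z\subseteq{\cal U}$ is a pair $(H,k)$, where $H:\Z^r\to\Z^j$ is a surjective linear map with moderate entries and $k:Z\to\Z^j$ is a function with moderate values. We say that $p=(\mu,w)$ {\it fits} this chart with constant $K$ if
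$$\|Hw-k(\mu)\|_\infty\le K\qquad\hbox{and}\qquad \|Hx\|_\infty\le K\ \hbox{ for all }x\in E(p).$$
We construct nonempty sets ${\cal U}=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_{r+1}$ and constants $K_j$ such that for $0\le j\le r$:
\begin{enumerate}
\item[(i)] there are at most $2^r$ charts of rank $j$ on $Z_j$ such that every element of ${\cal T}(Z_j,N^{r-j})$ fits one of them with constant $K_j$;
\item[(ii)] $|Z_j|\le O(\phi^{\,m+j2^r})\,|Z_{j+1}|$.
\end{enumerate}
For $j=0$ the chart of rank zero gives (i). Assume that (i) holds for some $j\le r$.

\vskip 0.2cm\noindent
{\it Step 1: choosing $Z_{j+1}$.} For each of the charts $(H,k)$, each $t\in\Z^j$ with $\|t\|_\infty\le K_j$, and each circuit $\lambda$ of $G=\binom{C}{H}$, consider the function on $Z_j$ given by
$$F(u)=\lambda\,h(u),\qquad\hbox{where } h(u)=\binom{u}{k(u)+t}.$$
There are $O(1)$ such functions, and their values are moderate elements of $\frac12\Z$. Classify $u\in Z_j$ by the following data: the sign of each $F(u)$, the integer $\lfloor\log_{10/9}|F(u)|\rfloor$ when $F(u)\ne0$, and the residue of each $k(u)$ modulo $N^r$.

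Every $F$ is an affine function of the vector that lists $u$ and the values $k(u)$ of all the charts. This vector has at most $m+j2^r$ coordinates. The signs and rounded logarithms are determined by its position in an arrangement of $O(\phi)$ hyperplanes. Hence there are $O(\phi^{\,m+j2^r})$ classes. Taking a largest one as $Z_{j+1}$ gives (ii).

For $u,u'\in Z_{j+1}$ we have $|F(u')-F(u)|\le\frac19|F(u)|$. If $\mu$ is supported on $Z_{j+1}$, with $\sum\mu_u=1$ and $\sum|\mu_u|\le3$, it follows that $|F(\mu)-F(u)|\le\frac13|F(u)|$. Therefore
$$|F(u)-F(\mu)|\le\tfrac12|F(\mu)|. \eqno(7)$$

\vskip 0.2cm\noindent
{\it Step 2: moving a feasible point to every $u\in Z_{j+1}$.} Let $p=(\mu,w)\in{\cal T}(Z_{j+1},N^{r-j})$, and let $(H,k)$ be a chart that it fits. The values of $k$ on $Z_{j+1}$ are congruent modulo $N^r$, so $k(\mu)$ is integral. Thus $t=Hw-k(\mu)$ is one of the vectors used in Step 1, and for this $t$ we have $h(\mu)-Gw=\binom{\sigma(p)}{0}$. By (7) and Lemma \ref{transport}, each $u\in Z_{j+1}$ has a point $x(u)\in\R^r$ with
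$$Hx(u)=k(u)+t\in\Z^j,\qquad \tfrac12\sigma(p)\le u-Cx(u)\le\tfrac32\sigma(p). \eqno(8)$$
In particular $x(u)+\frac12E(p)$ lies in the polytope $\{x:Cx\le u\}$, so it contains no integer point. Also, $x(u)$ is moderate by Cramer's rule.

If $j=r$, then $H$ is unimodular and (8) makes $x(u)$ an integer point, which is impossible. So ${\cal T}(Z_{r+1},1)$ is empty and $|Z_{r+1}|=1$. Multiplying the inequalities (ii) then proves the theorem. It remains to establish (i) for $j+1$ when $j<r$.

\vskip 0.2cm\noindent
{\it Step 3: raising the rank.} Let $j<r$, and keep $p$, $H$ and $x(\cdot)$ from Step 2. Fix any $u\in Z_{j+1}$. Since $H$ is surjective, the affine space $x(u)+\ker H$ meets $\Z^r$ in a coset of $\ker H\cap\Z^r$. The convex body $x(u)+\frac12(E(p)\cap\ker H)$ misses this coset. Khinchine's flatness theorem (see \cite{KL}) says that a convex body without lattice points has lattice width bounded in terms of its dimension. So there is a surjective linear map $\eta_0:\ker H\cap\Z^r\to\Z$ with $|\eta_0|\le\Omega$ on $E(p)\cap\ker H$, where $\Omega$ is a constant.

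By the Hahn--Banach theorem, $\eta_0$ extends to a real linear form $\eta_1$ on $\R^r$ with $|\eta_1|\le\Omega$ on $E(p)$. It also extends to an integral form $\eta_2$ on $\Z^r$, and $\eta_2-\eta_1=\theta H$ for some $\theta\in\R^j$. The integral extension
$$\eta=\eta_2-\lfloor\theta\rfloor H=\eta_1+(\theta-\lfloor\theta\rfloor)H$$
satisfies $|\eta|\le K':=\Omega+rK_j$ on $E(p)$. Define
$$H_p=\binom{H}{\eta},\qquad k_p(u)=\lfloor H_p\,x(u)\rfloor\quad(u\in Z_{j+1}).$$
The map $H_p:\Z^r\to\Z^{j+1}$ is surjective, and $\|H_px\|_\infty\le K'$ on $E(p)$. Since $E(p)$ contains a cube of radius $2^{-\phi}/(2r)$, the entries of $H_p$ are moderate. So $(H_p,k_p)$ is a chart of rank $j+1$ on $Z_{j+1}$.

\vskip 0.2cm\noindent
{\it Step 4: keeping $2^r$ charts.} Apply Lemma \ref{parity} to ${\cal T}(Z_{j+1},N^{r-j-1})$, and keep the charts $(H_p,k_p)$ with $p\in{\cal D}$. Given $p'=(\mu',w')$ in this set, choose $p\in{\cal D}$ with $\sigma(p')\le N\sigma(p)$. Then $E(p')\subseteq N E(p)$. With the points $x(u)$ belonging to $p$, (8) gives
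$$|C(w'-x(\mu'))|=\Big|\sum_u\mu'_u\,(u-Cx(u))-\sigma(p')\Big|\le(N+5)\,\sigma(p).$$
So $w'-x(\mu')\in(N+5)E(p)$. Since $\|H_px(\mu')-k_p(\mu')\|_\infty\le3$, the pair $p'$ fits $(H_p,k_p)$ with constant $K_{j+1}=(N+5)K'+3$. This is (i) for $j+1$. $\Box$

\vskip 0.3cm
\noindent{\sl Proof of Theorem \ref{main}(b):} Put $\phi=\log2\Delta$. Constants now depend only on $r$. We first arrange that all the data are moderate.

The maximal minors of $B$ are, up to sign, those of $A$ divided by their greatest common divisor. Choose $r$ rows of $B$ with the largest determinant in absolute value, and change the lattice basis to put them in Hermite normal form. Their entries are then at most $\Delta$. Every other row is a combination of these rows with coefficients in $[-1,1]$, so $B$ is moderate.

The exponent vector of an element of a reduced Gr\"obner basis is a combination, with coefficients in $[0,1]$, of at most $r$ primitive vectors of minimal support in $\ker A$ (\cite{St}, proof of Theorem 4.7). So its entries are at most $r\Delta$ in absolute value, and the generators $z$ in Lemma \ref{dual} are moderate. The inequalities $\gamma\cdot z\ge1$ for these generators form a feasible system in $r$ unknowns. By Cramer's rule and scaling, it has a moderate integral solution $\gamma$. This $\gamma$ comes from a cost vector in the interior of the same Gr\"obner cone. Hence $z\in T_c$ if and only if the system
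$$P(z):\qquad Bw\le(Bz)^+,\qquad\gamma\cdot w\le-1$$
has no integer solution.

Choose one of the generators $z\in T_c$ on each extreme ray of $pos(T_c)$. If $z\ne z'$ are two of them, then $2z-z'\notin T_c$, since $z$ is the midpoint of $z'$ and $2z-z'$. So $P(2z-z')$ has an integer solution. All solutions of these systems lie in a cube $[-R,R]^r$, with $R$ a moderate integer.

By Doignon's theorem \cite{Do}, a finite system of linear inequalities with no solution in $\Z^r$ has a subsystem of at most $2^r$ inequalities with no solution in $\Z^r$. Choose such a subsystem of $P(z)$ for each of our vectors $z$. Classify the vectors by the index set of this subsystem and, for each row $b_i$ of $B$ that occurs in it, by the sign of $b_iz$ and by $\lfloor\log|b_iz|\rfloor$ when $b_iz\neq0$. Counting the faces of a hyperplane arrangement in $\R^r$ shows that there are $O(n^{2^r}\phi^r)$ classes.

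Fix a class. Write its subsystem, together with the inequalities $-R\le w_i\le R$, as $Cw\le u(z)$. It has $m\le2^r+2r\le2^{r+1}$ rows and no integer solution. For $z,z'$ in the class and $b_i$ in the subsystem, the numbers $b_iz$, $b_iz'$ and $b_i(2z-z')$ have the same sign, so
$$(b_i(2z-z'))^+=2(b_iz)^+-(b_iz')^+ .$$
Therefore $Cw\le2u(z)-u(z')$ has an integer solution when $z\ne z'$. In particular $u(z)\ne u(z')$, and Theorem \ref{core} bounds the size of the class. The number of extreme rays is thus $O(n^{2^r}\phi^{\,e})$, where
$$e=r+(r+1)2^{r+1}+r(r+1)2^{r-1}\le(r+2)^2\,2^r .$$
By Lemma \ref{dual} this bounds the number of facets. $\Box$

\begin{thebibliography}{CHKM}

\bibitem[Bat]{Bat} V.V.~Batyrev, On the classification of smooth projective toric varieties, {\it T\^ohoku Math. J.} 43 (1991).

\bibitem[BHL]{BHL} I.~B\'ar\'any, R.~Howe and L.~Lov\'asz, On integer points in polyhedra: a lower bound, {\it Combinatorica} 12 (1992).

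\bibitem[BS]{BS} I.~B\'ar\'any and H.~Scarf, Matrices with identical sets of neighbors, {\it Math. Oper. Res.} 23 (1998).

\bibitem[CP]{CP} S.~Choi and H.~Park, Wedge operations and torus symmetries II, {\it Canad. J. Math.} 69 (2017).

\bibitem[CHKM]{CHKM} W.~Cook, M.~Hartmann, R.~Kannan and C.~McDiarmid, On integer points in polyhedra, {\it Combinatorica} 12 (1992).

\bibitem[Do]{Do} J.-P.~Doignon, Convexity in cristallographical lattices, {\it J. Geometry} 3 (1973).

\bibitem[ES]{ES} F.~Eisenbrand and G.~Shmonin, Parametric integer programming in fixed dimension, {\it Math. Oper. Res.} 33 (2008); arXiv:0801.4336.

\bibitem[HL]{HL} A.C.~Hayes and D.G.~Larman, The vertices of the knapsack polytope, {\it Discrete Appl. Math.} 6 (1983).

\bibitem[Ho]{Ho} S.~Ho\c{s}ten, On the complexity of smooth projective toric varieties, arXiv preprint, November 1996.

\bibitem[HM]{HM} S.~Ho\c{s}ten and D.~Maclagan, The vertex ideal of a lattice, {\it Adv. in Appl. Math.} 29 (2002); arXiv:math/0012197.

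\bibitem[Ka]{Ka} R.~Kannan, Lattice translates of a polytope and the Frobenius problem, {\it Combinatorica} 12 (1992).

\bibitem[KL]{KL} R.~Kannan and L.~Lov\'asz, Covering minima and lattice-point-free convex bodies, {\it Ann. of Math.} 128 (1988).

\bibitem[NP]{NP} D.~Nguyen and I.~Pak, Short Presburger arithmetic is hard, arXiv:1708.08179.

\bibitem[Ru]{Ru} D.S.~Rubin, On the unlimited number of faces in integer hulls of linear programs with a single constraint, {\it Oper. Res.} 18 (1970).

\bibitem[St]{St} B.~Sturmfels, {\it Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem[ST]{ST} B.~Sturmfels and R.R.~Thomas, Variation of cost functions in integer programming, {\it Math. Programming} 77 (1997).

\bibitem[To]{To} A.L.~Toom, The complexity of a scheme of functional elements realizing the multiplication of integers, {\it Dokl. Akad. Nauk SSSR} 150 (1963).

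\end{thebibliography}
\end{document}
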